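\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,setspace,sectsty,natbib,xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\sectionfont{\fontsize{14}{13}\selectfont\centering}
\subsectionfont{\fontsize{12}{13}\selectfont\centering}
\subsubsectionfont{\fontsize{12}{12}\mdseries}
\newcommand{\Rel}[1]{\mathrel{R(#1)}}

\title{On Truth-telling in Gradual Mechanisms: \\ A Short Proof of Two Characterizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing
\maketitle

\begin{abstract}
\noindent Wang and Zheng characterize the gradual mechanisms in which truth-telling is dominant in two ways: by a chain of basic transformations leading to the direct mechanism, and by reaction-proofness. We give a short, self-contained proof of both theorems in their full generality. An agent separates two type profiles if they lead her to answer differently at the same information set. Dominance compares exactly those pairs of profiles that no other agent separates. Each transformation has an evident effect on this list of pairs, so the strategy spaces of different mechanisms never have to be compared.

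\vspace{0.15in}

\noindent\textbf{Keywords:} strategy-proofness, gradual mechanism, incentive constraints, transformations on game forms, reaction-proofness
\end{abstract}

\section{Introduction}

A planner who wants to implement a strategy-proof rule need not ask for all private information at once. Asking in stages can make good play easier to recognize \citep{Li2017} and the planner easier to trust \citep{AL2020}. It also lets agents respond to what they learn about each other, and truth-telling may then cease to be dominant.

Take three voters who choose between two candidates by majority, and let voter $1$ vote first. If only voter $2$ sees her ballot, sincere voting is still dominant. If both later voters see it, they might both vote against whichever candidate she supports, and she would then gain by lying.

\cite{WZ2026} determine exactly when dominance survives in \textit{gradual mechanisms}, where each agent reports ever smaller sets of her possible types. Their Theorem 1 reduces a mechanism to the direct mechanism by splitting (SPL), coalescing (COA), and inverse illuminating (ILL), and says that truth-telling is dominant precisely when the ILLs involved are incentive-preserving. Their Theorem 2 says that dominance is also equivalent to a condition called reaction-proofness. This paper gives a simpler proof of these two theorems. No outside result is used.

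Section \ref{secframe} sets up the model, Section \ref{secchara} states the characterizations, and Section \ref{seccon} concludes. Appendix \ref{appdef} matches our definitions to the original ones, and Appendix \ref{appproofs} contains the proofs. We first outline the argument and explain what it owes to earlier work.

\vspace{5mm}
\noindent\textit{Outline of the proof.}
Say that an agent \textit{separates} two type profiles if their truthful plays both visit one of her information sets and she answers differently there. This is the only thing that can stop a single strategy of hers from producing both plays. Truth-telling is therefore dominant for agent $j$ if and only if
\[
f(\theta)\Rel{\theta_j}f(\theta')\quad\text{whenever nobody other than $j$ separates $\theta$ and $\theta'$.}
\]
Both theorems can be read off this list of comparisons. For the direct mechanism, the list is the definition of strategy-proofness. An SPL removes only duplicates from it, a COA leaves it unchanged, and an ILL adjoins the comparisons that define incentive-preservation. Once a chain is known to exist, this is the first theorem. For the second, sort the list by whether some agent other than $j$ is told something that distinguishes the two plays. The comparisons for which this happens are the definition of reaction-proofness, and the rest are instances of strategy-proofness.

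\vspace{5mm}
\noindent\textit{Comparison with \cite{WZ2026}.}
The original proof, which is the only earlier one we know of, passes through five lemmas and five propositions. It builds a separate correspondence between strategy spaces for each transformation. For SPL, strategies are doubled. For COA, maps are constructed between terminal histories, between information sets, and between strategies. For ILL, a new strategy is encoded as a pair of old ones, using strategic independence \citep{MSS1993}. Each correspondence must respect both outcomes and truth-telling, and the necessity of reaction-proofness calls for one more splicing of strategies. None of these constructions is needed here. We reason about strategies once, within a single mechanism, in Proposition \ref{propcon}.

Several ingredients remain theirs. Proposition \ref{propcon}(ii) is their Proposition 2 with separation in place of consistency. Our reduction to the direct mechanism follows their plan, with one extremal choice replacing an iterative search. The sufficiency of reaction-proofness rests on the idea of their Lemma 5, that an agent who cannot react ends two plays with overlapping reports. We also reprove their Theorem 3 on strong reaction-proofness, keeping their device of cutting each play at the point where the deviating agent becomes indifferent.

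\vspace{5mm}
\noindent\textit{Other related literature.}
Indexing incentive constraints by pairs of profiles is familiar from work on obvious dominance. \cite{FMPV2018} use the pairs that the deviating agent herself separates in an implementation tree, and we borrow the word from them. For weak dominance with imperfect information, the relevant pairs are those that her opponents do not separate. The underlying fact about strategies, Proposition \ref{propcon}(i), is elementary, and we claim no novelty for it.

Gradual mechanisms appear in \cite{CW2022}. SPL and COA descend from \cite{Thompson1952}, and \cite{BLM2020} show that coalescing preserves behavioral equivalence in general game structures. A form of illuminating is used by \cite{Mackenzie2020}. The term reaction-proofness comes from \cite{MZ2022}.

\section{Framework}
\label{secframe}

The model is that of \cite{WZ2026}, in lighter notation.

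\subsection{Environments}

There is a finite set $N$ of agents and a set $X$ of outcomes. Agent $i$ has a finite type space $\Theta_i$, and type $\theta_i$ has a complete and transitive preference $R(\theta_i)$ over $X$. Let $\Theta=\prod_{i\in N}\Theta_i$. A social choice function (SCF) $f:\Theta\to X$ is \textit{strategy-proof} if $f(\theta)\Rel{\theta_j}f(\theta'_j,\theta_{-j})$ for all $j$, $\theta$, and $\theta'_j$.

\subsection{Gradual Mechanisms}

A game form is a finite tree of histories, with strict precedence written $\prec$ and an outcome at each terminal history. At a non-terminal history, one or more active agents choose simultaneously, and every combination of their actions is feasible. The decision nodes of an agent are partitioned into information sets, and all nodes of an information set $I$ offer the same actions $A(I)$. Everyone is active at the initial history, where some agents, though not all, may have a single action. Elsewhere, an active agent has at least two.

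The \textit{record} of agent $i$ at a history $h$ is the sequence
\[
r_i(h)=I_1\,a_1\,I_2\,a_2\cdots I_m\,a_m
\]
of the information sets she has met and the actions she has taken strictly before $h$. We assume perfect recall: $r_i$ takes a single value $r_i(I)$ on each of her information sets $I$ \citep[see][]{OR1994}. Two distinct information sets of an agent are \textit{siblings} if they have the same record.

In a gradual mechanism, actions are sets of types. Let $\Theta_i(h)$, the \textit{report} of $i$ at $h$, be the last action in $r_i(h)$, or $\Theta_i$ if the record is empty. Write $\Theta_i(I)$ for its value on an information set $I$ of $i$, and let $\Theta(h)=\prod_{i\in N}\Theta_i(h)$.

\begin{definition}
A game form $G$ is a gradual mechanism for $f$ if
\begin{enumerate}
\item $A(I)$ is a partition of $\Theta_i(I)$ into non-empty sets, for each agent $i$ and each of her information sets $I$; and
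\item the outcome at each terminal history $z$ equals $f(\theta)$ for all $\theta\in\Theta(z)$.
\end{enumerate}
\end{definition}

In the \textit{direct mechanism}, everyone chooses a singleton at the initial history and the game ends.

The \textit{path} of a type profile $\theta$ is the play in which each agent always chooses the action containing her type. It consists of the histories $h$ with $\theta\in\Theta(h)$, and it ends at a terminal history $z(\theta)$. We say that $\theta$ \textit{reaches} these histories, and any set containing one of them.

A strategy $s_i$ selects an action $s_i(I)\in A(I)$ at each information set of $i$. It is \textit{unconditional} for $\theta_i$ if $\theta_i\in s_i(I)$ whenever $\theta_i\in\Theta_i(I)$. Let $\mathcal X(s)$ be the outcome of a complete strategy profile $s$. For $M\subseteq N$, a history is \textit{consistent} with $s_M=(s_i)_{i\in M}$ if it occurs under some complete profile extending $s_M$. A type profile $\theta$ is consistent with $s_M$ if $z(\theta)$ is.

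\begin{definition}
\label{defic}
$G$ is incentive compatible if $\mathcal X(s_j,s_{-j})\Rel{\theta_j}\mathcal X(s'_j,s_{-j})$ for all $j$, $\theta_j$, $s'_j$, and $s_{-j}$, and all $s_j$ that are unconditional for $\theta_j$.
\end{definition}

\subsection{Preliminary Results}

The whole argument is phrased in terms of the next definition.

\begin{definition}
Agent $i$ separates $\theta$ and $\theta'$ if both reach some information set $I$ of hers at which $\theta_i$ and $\theta'_i$ lie in different actions. A triple $(j,\theta,\theta')$ is a constraint of $G$ if no agent other than $j$ separates $\theta$ and $\theta'$.
\end{definition}

Let $\mathcal C(G)$ be the set of constraints. A triple $(j,\theta,\theta')$ \textit{holds} if $f(\theta)\Rel{\theta_j}f(\theta')$. The two propositions below are proved in Appendix \ref{proofsec2}.

\begin{proposition}
\label{propcon}
(i) Two type profiles are consistent with a common $s_M$ if and only if no member of $M$ separates them.

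(ii) $G$ is incentive compatible if and only if all its constraints hold.
\end{proposition}

\begin{proposition}
\label{propsib}
(i) If $\theta$ reaches an information set of $i$ and $\theta'$ reaches a sibling of it, then $i$ does not separate $\theta$ and $\theta'$.

(ii) Suppose that $i$ does not separate $\theta$ and $\theta'$, and that they reach $h$ and $h'$, respectively. Then $\Theta_i(h)\cap\Theta_i(h')\neq\varnothing$, or else some $g\prec h$ and $g'\prec h'$ lie in sibling information sets of $i$.
\end{proposition}

\section{Characterizations}
\label{secchara}

The majority vote from the introduction serves as a running example. Types and outcomes are $0$ or $1$, and each voter strictly prefers the outcome equal to her type. Voter $1$ reports first, and voters $2$ and $3$ then report simultaneously. Her report is seen by neither of them in $G^0$, by voter $2$ alone in $G^1$, and by both in $G^2$.

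\subsection{A Characterization Based on Basic Transformations}

Each transformation starts from an information set $I$ of an agent $i$, and turns $G$ into a gradual mechanism $G^*$ for the same SCF.

\subsubsection{Splitting}

Let $a\in A(I)$ have a partition $\{a^1,a^2\}$, and let $J$ be the set of terminal histories at which the record of $i$ ends with $I\,a$. If $J$ is non-empty, an SPL makes it a new information set, at which $i$ chooses $a^1$ or $a^2$. The game then ends with the same outcome as before.

\subsubsection{Coalescing}

Let $J$ be an information set of $i$ whose record ends with $I\,a$, and suppose that every play in which $i$ chooses $a$ at $I$ goes on to visit $J$. A COA replaces the action $a$ at $I$ by the actions in $A(J)$. Each subtree that followed $a$ is copied once for every $b\in A(J)$. In the copy for $b$, the move of $i$ at $J$ is fixed at $b$ and deleted, and a node left with no active agent is skipped. All other moves keep their information sets, and terminal histories keep their outcomes. Two COAs turn $G^0$ into the direct mechanism.

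\subsubsection{Illuminating}

An ILL divides $I$ into two non-empty information sets $I^1$ and $I^2$. Each information set of $i$ that comes after $I$ is divided into the nodes following $I^1$ and the nodes following $I^2$, with empty parts discarded. Call a pair of type profiles \textit{crossing} if one of them reaches $I^1$ and the other reaches $I^2$.

\begin{definition}
\label{defip}
Let $\mathcal D$ be the set of triples $(j,\theta,\theta')$ such that $j\neq i$ and the pair $\theta,\theta'$ is crossing and consistent with a common $s_{-i,j}$. The ILL is incentive-preserving if every triple in $\mathcal D$ holds.
\end{definition}

For the ILL from $G^0$ to $G^1$, the triples in $\mathcal D$ have $j=1$, $\theta_1\neq\theta'_1$, and $\theta_3=\theta'_3$. They hold, because candidate $\theta_1$ gets at least one of the first two votes at $\theta$ and at most one at $\theta'$. For the ILL from $G^1$ to $G^2$, the set $\mathcal D$ contains $(1,(1,0,0),(0,1,1))$, which fails.

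\subsubsection{Characterization}

The effect of each transformation on the constraints can be stated exactly.

\begin{proposition}
\label{proptrans}
(i) After an SPL, $\mathcal C(G^*)\subseteq\mathcal C(G)$, and for each $(j,\theta,\theta')\in\mathcal C(G)$ there is $(j,\theta,\theta'')\in\mathcal C(G^*)$ with $f(\theta'')=f(\theta')$.

(ii) After a COA, $\mathcal C(G^*)=\mathcal C(G)$.

(iii) After an ILL, $\mathcal C(G^*)=\mathcal C(G)\cup\mathcal D$.
\end{proposition}

A \textit{reduction} of $G$ is a finite chain of SPLs, COAs, and inverse ILLs, in any order, that leads from $G$ to the direct mechanism.

\begin{proposition}
\label{propred}
Every gradual mechanism has a reduction.
\end{proposition}

These propositions yield the first characterization. The proofs are in Appendix \ref{proofsec3}.

\begin{theorem}[Wang and Zheng]
\label{theotrans}
For a gradual mechanism $G$ for a strategy-proof SCF, the following are equivalent:
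\begin{enumerate}
\item $G$ is incentive compatible;
\item some reduction of $G$ involves only incentive-preserving ILLs;
\item every reduction of $G$ involves only incentive-preserving ILLs.
\end{enumerate}
\end{theorem}

\subsection{Reaction-Proofness}

The second characterization looks only at pairs of plays that bring some agent to sibling information sets.

\begin{definition}
\label{defrp}
$G$ is reaction-proof if $(j,\theta,\theta')$ holds whenever, for some $i\neq j$, the profiles $\theta$ and $\theta'$ reach sibling information sets of $i$ and are consistent with a common $s_{-i,j}$.
\end{definition}

\begin{theorem}[Wang and Zheng]
\label{theorp}
Among gradual mechanisms for a strategy-proof SCF, incentive compatibility and reaction-proofness are equivalent.
\end{theorem}

In the running example, $G^0$ has no siblings, so there is nothing to check. In $G^2$, the profiles $(1,0,0)$ and $(0,1,1)$ reach siblings of voter $3$ and violate the condition.

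The same two preliminary results also give the sufficient condition that Wang and Zheng use in their applications. Call a history $h$ \textit{settled} for $j$ if every type of $j$ is indifferent among the outcomes $f(\theta)$ with $\theta\in\Theta(h)$.

\begin{definition}
$G$ is strongly reaction-proof if, for all $i\neq j$, whenever two histories lie in sibling information sets of $i$ and are consistent with a common $s_{-i,j}$, at least one of them is settled for $j$.
\end{definition}

\begin{theorem}[Wang and Zheng]
\label{theosrp}
Among gradual mechanisms for a strategy-proof SCF, strong reaction-proofness implies reaction-proofness.
\end{theorem}

\section{Conclusion}
\label{seccon}

For the dominance of truth-telling, only two things about an information set matter: which type profiles reach it, and how it partitions the types of the agent who moves there. These data determine the set of constraints, and the two characterizations are two ways of listing that set. The first lists the constraints by the ILL that introduces them, and the second by the agent who can react. In both cases, strategy-proofness supplies whatever is left.

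\appendix
\clearpage

{\centering\LARGE{Appendices}\par}

\section{Remarks on the Definitions}
\label{appdef}

\noindent\textit{Agreement with the original statements.}
For a subset $I'$ of an information set $I$ of agent $i$, \cite{WZ2026} write $\Theta_{-i}(I')=\bigcup_{h\in I'}\prod_{k\neq i}\Theta_k(h)$. A profile $\theta$ reaches $I'$ exactly when $\theta_i\in\Theta_i(I)$ and $\theta_{-i}\in\Theta_{-i}(I')$. Hence their requirement $\Theta_{-i}(I)=\Theta_{-i}(J)$ for a COA is the one we state. For the same reason, their Definition 3 is our Definition \ref{defip}; they specify in a footnote that both orders of the crossing pair are included.

Siblings are their distinct immediate successors of a common information set that carry the same report. Their Definition 4 also asks that the two nodes at which the siblings are reached be consistent with $s_{-i,j}$. This follows from the consistency of the two profiles, so their condition is our Definition \ref{defrp}.

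\medskip
\noindent\textit{The transformations produce gradual mechanisms.}
An SPL changes no existing record, and the nodes of $J$ share the record $r_i(I)\,I\,a$. At the remaining decision nodes of $i$ and at terminal histories, a COA changes her record only by shortening $I\,a\,J\,b$ to $I\,b$, and it changes no record of any other agent. An ILL changes the records of $i$ after $I^k$ only by marking $I$ and the later information sets with $k$. So in each case records stay constant on information sets, and actions still partition the current report. The sets $\Theta(z)$ are subdivided by an SPL and preserved otherwise, so the outcomes still agree with $f$.

\section{Proofs}
\label{appproofs}

\subsection{Proofs for Section \ref{secframe}}
\label{proofsec2}

\begin{proof}[Proof of Proposition \ref{propcon}]
Say that $s_i$ \textit{fits} $\theta$ if $\theta_i\in s_i(I)$ at every information set $I$ of $i$ that $\theta$ reaches. A complete profile leads to $z(\theta)$ if and only if all its components fit $\theta$, and an unconditional strategy for $\theta_i$ always does.

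(i) It follows that $\theta$ is consistent with $s_M$ if and only if each component of $s_M$ fits $\theta$. Actions at different information sets can be chosen independently. So some $s_i$ fits both $\theta$ and $\theta'$ if and only if they never call for different actions at the same information set, that is, if and only if $i$ does not separate them.

(ii) Given a constraint $(j,\theta,\theta')$, choose $s_{-j}$ fitting both profiles. Against it, unconditional strategies for $\theta_j$ and $\theta'_j$ yield $f(\theta)$ and $f(\theta')$. So the constraint is one of the comparisons in Definition \ref{defic}. Conversely, take a comparison in Definition \ref{defic}, and let $z$ and $z'$ be the ends of the truthful and the deviating play. As $\theta_j\in\Theta_j(z)$, we can extend $\theta_j$ to some $\theta\in\Theta(z)$. For any $\theta'\in\Theta(z')$, the triple $(j,\theta,\theta')$ is a constraint by (i), and it makes the given comparison.
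\end{proof}

\begin{proof}[Proof of Proposition \ref{propsib}]
(i) The records of $i$ at $z(\theta)$ and $z(\theta')$ begin with $w\,I$ and $w\,I'$, where $w$ is the common record of the siblings $I\neq I'$. By perfect recall, an information set that occurs in both records is preceded by the same sequence in both. It therefore occurs within $w$, where it is followed by the same action.

(ii) If one of $r_i(h)$ and $r_i(h')$ is an initial segment of the other, then $\Theta_i(h)$ and $\Theta_i(h')$ are nested and non-empty. Otherwise, consider the first position at which the two records differ. The entries there are not actions, since $i$ does not separate $\theta$ and $\theta'$. So they are distinct information sets with the same record.
\end{proof}

\subsection{Proofs for Section \ref{secchara}}
\label{proofsec3}

\begin{proof}[Proof of Proposition \ref{proptrans}]
(i) The only change is that $i$ may now separate pairs at $J$. So no constraint is gained, and $(j,\theta,\theta')$ can be lost only if both profiles reach $J$. In that case $\theta_i$ lies in $a$, the final report of $i$ on the path of $\theta'$ in $G$. Thus $\theta''=(\theta_i,\theta'_{-i})$ has the same path in $G$ as $\theta'$, which gives $f(\theta'')=f(\theta')$ and $(j,\theta,\theta'')\in\mathcal C(G)$. This constraint is not lost, because $\theta''_i=\theta_i$.

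(ii) A path changes only in that the two moves $I\,a$ and $J\,b$ become the single move $I\,b$. So every information set other than $J$ is reached by the same profiles as before, and only $I$ has new actions. In $G$, a profile $\theta$ reaches $J$ if and only if it reaches $I$ and $\theta_i\in a$. Hence $i$ separates $\theta$ and $\theta'$ at $I$ or at $J$ in $G$ if and only if both reach $I$ and $\theta_i,\theta'_i$ lie in different cells of $(A(I)\setminus\{a\})\cup A(J)$. This is separation at $I$ in $G^*$.

(iii) Dividing information sets creates no separation, so $\mathcal C(G)\subseteq\mathcal C(G^*)$. Only information sets of $i$ are divided, and only a crossing pair can reach different parts of one. So any new constraint, like any member of $\mathcal D$, is a triple $(j,\theta,\theta')$ with $j\neq i$ and $\theta,\theta'$ crossing. Take such a triple. Since $I^1$ and $I^2$ are siblings in $G^*$, agent $i$ does not separate the pair there, by Proposition \ref{propsib}(i). The triple is therefore in $\mathcal C(G^*)$ if and only if no agent outside $\{i,j\}$ separates the pair. By Proposition \ref{propcon}(i), this means that it is in $\mathcal D$.
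\end{proof}

\begin{proof}[Proof of Proposition \ref{propred}]
While some final report $\Theta_i(z)$ is not a singleton, split it by an SPL. This stops, since each SPL adds terminal histories and there can be at most $|\Theta|$ of them. All final reports are now singletons, and COAs and inverse ILLs keep them so. It remains to remove the non-initial information sets one at a time, for when none is left the mechanism is direct.

Choose a non-initial information set $J$ with a longest record. Say it belongs to $i$ and its record ends with $I\,a$. Agent $i$ never moves after $J$ or after a sibling of $J$, so each of these sets offers exactly the singletons of $a$.

If $J$ has a sibling, merge the two. They have the same record and the same actions, and no move of $i$ follows them. So the result is a gradual mechanism, and the merger is an inverse ILL.

Suppose that $J$ has no sibling. Since $|a|\geq2$, agent $i$ moves again in every play in which she chooses $a$ at $I$. Her next information set has the same record as $J$, so it is $J$. A COA therefore removes $J$.
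\end{proof}

\begin{proof}[Proof of Theorem \ref{theotrans}]
In the direct mechanism, $i$ separates $\theta$ and $\theta'$ if and only if $\theta_i\neq\theta'_i$, so all constraints hold by strategy-proofness. Apply Proposition \ref{proptrans} at each step of any reduction of $G$. It shows that all constraints of $G$ hold if and only if every ILL in that reduction is incentive-preserving. The former is incentive compatibility by Proposition \ref{propcon}(ii), and a reduction exists by Proposition \ref{propred}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorp}]
By Propositions \ref{propcon}(i) and \ref{propsib}(i), the triples in Definition \ref{defrp} are exactly the constraints $(j,\theta,\theta')$ in which $\theta$ and $\theta'$ reach siblings of some $i\neq j$. By Proposition \ref{propcon}(ii), it suffices to show that every other constraint $(j,\theta,\theta')$ holds automatically. For each $i\neq j$, Proposition \ref{propsib}(ii) provides a type $t_i\in\Theta_i(z(\theta))\cap\Theta_i(z(\theta'))$. Then $(\theta_j,t_{-j})\in\Theta(z(\theta))$ and $(\theta'_j,t_{-j})\in\Theta(z(\theta'))$, and strategy-proofness gives
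\[
f(\theta)=f(\theta_j,t_{-j})\Rel{\theta_j}f(\theta'_j,t_{-j})=f(\theta').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theosrp}]
The triples in Definition \ref{defrp} are constraints, so it suffices to verify every constraint $(j,\theta,\theta')$. Let $h$ and $h'$ be the first histories on the two paths that are settled for $j$. They exist because terminal histories are settled. Fix $i\neq j$. Both paths are consistent with a common $s_{-i,j}$ by Proposition \ref{propcon}(i), so strong reaction-proofness rules out $g\prec h$ and $g'\prec h'$ lying in siblings of $i$. Proposition \ref{propsib}(ii) then provides $t_i\in\Theta_i(h)\cap\Theta_i(h')$. Now
\[
f(\theta)\Rel{\theta_j}f(\theta_j,t_{-j})\Rel{\theta_j}f(\theta'_j,t_{-j})\Rel{\theta_j}f(\theta'),
\]
where the middle step is strategy-proofness and the outer steps hold because $h$ and $h'$ are settled for $j$.
\end{proof}

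\begin{thebibliography}{99}

\bibitem[Akbarpour and Li(2020)]{AL2020}
Akbarpour, M. and S. Li (2020). Credible auctions: A trilemma. \textit{Econometrica} 88, 425--467.

\bibitem[Battigalli et~al.(2020)]{BLM2020}
Battigalli, P., P. Leonetti, and F. Maccheroni (2020). Behavioral equivalence of extensive game structures. \textit{Games and Economic Behavior} 121, 533--547.

\bibitem[Chew and Wang(2022)]{CW2022}
Chew, S.~H. and W. Wang (2022). Generalizing obvious dominance using the sure-thing principle. Working paper.

\bibitem[Ferraioli et~al.(2018)]{FMPV2018}
Ferraioli, D., A. Meier, P. Penna, and C. Ventre (2018). On the approximation guarantee of obviously strategyproof mechanisms. arXiv:1805.04190.

\bibitem[Li(2017)]{Li2017}
Li, S. (2017). Obviously strategy-proof mechanisms. \textit{American Economic Review} 107, 3257--3287.

\bibitem[Mackenzie(2020)]{Mackenzie2020}
Mackenzie, A. (2020). A revelation principle for obviously strategy-proof implementation. \textit{Games and Economic Behavior} 124, 512--533.

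\bibitem[Mackenzie and Zhou(2022)]{MZ2022}
Mackenzie, A. and Y. Zhou (2022). Menu mechanisms. \textit{Journal of Economic Theory} 204, 105511.

\bibitem[Mailath et~al.(1993)]{MSS1993}
Mailath, G.~J., L. Samuelson, and J.~M. Swinkels (1993). Extensive form reasoning in normal form games. \textit{Econometrica} 61, 273--302.

\bibitem[Osborne and Rubinstein(1994)]{OR1994}
Osborne, M.~J. and A. Rubinstein (1994). \textit{A Course in Game Theory}. MIT Press.

\bibitem[Thompson(1952)]{Thompson1952}
Thompson, F.~B. (1952). Equivalence of games in extensive form. RAND Research Memorandum RM-759.

\bibitem[Wang and Zheng(2026)]{WZ2026}
Wang, W. and Z. Zheng (2026). On the dominance of truth-telling in gradual mechanisms. arXiv:2501.08802, version of May 2026 (first posted January 2025).

\end{thebibliography}

\end{document}
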